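\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\forces}{\Vdash}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\qc}{\mathbb{Q}_{\circledcirc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\AMA}{\mathbf{AMA}}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\can}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

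\title{Small forcing notions and labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns the effect of fragments of Martin's Axiom on small forcing
notions. Its purpose is to give a short proof of the following theorem of
Ros{\l}anowski and Shelah \cite[2.2]{RoSh}: \emph{under
$\MA_\kappa(\sigma\text{-centered})$, every atomless $\sigma$-linked forcing
notion of size $\kappa$ adds a Cohen real.}

Section~2 contains the whole proof (see \ref{main}) and uses only the basic
properties of forcing. We write finite words on some nodes of the binary tree,
and obtain the Cohen real by concatenating the words met along a new real. The
labels come from almost disjoint forcing. The one density argument needed is
that finitely many branches cannot cover an infinite antichain.

Three earlier arguments should be compared with this one. The proof of
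\cite[2.2]{RoSh} forces a monotone map from a countable part of the given
forcing notion $\p$ into $\fs$. Its conditions promise that certain sets of
values contain fronts, and each extension has to keep these promises. Zapletal
\cite[Theorem~C]{Za} shows that if $\p$ adds a real, then it adds a Cohen real
over a suitable ccc extension. His conditions promise that all finite patterns
remain realizable in $\p$, and he extends them using mutually generic filters.
Finally, \cite[2.13 and 2.6]{RoSh} pass from a new real to an unbounded real,
and then to a Cohen real, by two generic constructions joined by a tree of
maximal antichains. In our proof a single node carries a whole word, so a dense
set is met in one step and different labels need not cohere. There is one
auxiliary order, its definition does not mention $\p$, and its only promise is
to put no more labels on finitely many branches.

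The ingredients are not new. Almost disjoint forcing is due to Solovay (see
\cite{MaSo}). Choosing one branch for each condition, and avoiding these
branches generically, is the idea of \cite[2.13]{RoSh}. Decoding a Cohen real
by concatenation appears in Shelah \cite[1.12]{Sh:480}. Our contribution is to
attach generic labels to the nodes where the new real can leave the chosen
branch, which produces the Cohen real at once.

The remaining sections are not needed for the main theorem. In Section~3 the
same method gives the other theorems of \cite{RoSh} on adding Cohen reals, two
of them without their ccc assumption (see \ref{qcirc}, \ref{cov},
\ref{almost}).

In Section~4 we give a short proof of the second main result of \cite{RoSh},
the consistency of the Anti-Martin Axiom for projective ccc forcing notions with
large continuum (see \ref{ama}). There we borrow a technique of Goldstern,
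Kellner, Mej\'{\i}a and Shelah \cite{GKMS}.

\medskip
\noindent\textbf{Notation:} As in \cite{RoSh}, $p\leq q$ means that $q$ is the
stronger condition. We cite that paper by its arXiv numbering; section numbers
in the journal are lower by one. Throughout, $\kappa$ is an infinite cardinal.
$\MA_\kappa(\p)$ says that any $\kappa$ dense subsets of $\p$ are met by a
filter containing a prescribed condition. For a class of forcing notions, the
axiom is asserted of each member.

A forcing notion is \emph{atomless} if each condition has two incompatible
extensions. It is \emph{$\sigma$-linked} (\emph{$\sigma$-centered}) if it is a
countable union of sets in which any two (any finitely many) conditions have a
common extension. It \emph{adds} a real of some kind if every generic extension
contains one. The name for the generic filter is $\Gamma$. A real is Cohen over
$\V$ if it has an initial segment in every dense subset of $\fs$ from $\V$. A
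node $t\in\fs$ \emph{lies on} $x\in\can$ if $t\subseteq x$, and $\lh(t)$ is its
length.

\section{Reading off a Cohen real}

Suppose that $\forces_\p\dot r\in\can\setminus\V$. For $q\in\p$ let
\[T_q=\{t\in\fs:\text{some extension of $q$ forces }t\subseteq\dot r\}.\]
This is a tree without terminal nodes. Choose a branch $x_q$ through it, and let
$S_q$ be the set of minimal nodes of $T_q$ which do not lie on $x_q$. Then
\[S_q\text{ is an infinite antichain of }\fs.\tag{$*$}\]
It is an antichain by minimality. Given $n$, extend $q$ to force
$x_q\rest n\subseteq\dot r$, and extend again to decide the first place where
$\dot r$ differs from $x_q$. This gives a member of $S_q$ of length greater than
$n$.

A \emph{labelling} is a partial function from $\fs$ to $\fs$.

\begin{proposition}\label{read}
Let $\p$, $\dot r$, $x_q$, $S_q$ be as above. Suppose that $c$ is a labelling
such that for every $q\in\p$:
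\begin{enumerate}
\item[(a)] only finitely many nodes of $\dom(c)$ lie on $x_q$;
\item[(b)] every $s\in\fs$ is the label of infinitely many nodes of $S_q$.
\end{enumerate}
Then $\p$ adds a Cohen real.
\end{proposition}

\begin{proof}
For $t\in\fs$ put $\bar c(t)=c(t\rest0)\conc c(t\rest1)\conc\cdots\conc c(t)$,
skipping unlabelled nodes. Let $\dot z$ name $\bigcup_n\bar c(\dot r\rest n)$.

Let $q\in\p$ and let $D\subseteq\fs$ be dense. By (a), $\bar c(x_q\rest n)$ has
a constant value $\nu$ for all large $n$. Choose $s$ with $\nu\conc s\in D$. All
proper initial segments of a node of $S_q$ lie on $x_q$, so by (b) there is
$t\in S_q$ with $\bar c(t)=\nu\conc s$. Some extension of $q$ forces
$t\subseteq\dot r$, and hence $\nu\conc s\subseteq\dot z$. Thus $\dot z$ is
forced to have an initial segment in every dense set from $\V$. In particular it
is infinite, and it is a Cohen real.
\end{proof}

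\begin{theorem}[{\cite[2.2]{RoSh}}]\label{main}
Under $\MA_\kappa(\sigma\text{-centered})$, every atomless $\sigma$-linked
forcing notion $\p$ of size at most $\kappa$ adds a Cohen real.
\end{theorem}

\begin{proof}
We first find $\dot r$. As in \cite{RoSh}, we use countably many representatives
of the linked sets.

\begin{claim}\label{new}
Every atomless $\sigma$-linked forcing notion adds a new real.
\end{claim}

\noindent\emph{Proof of the claim:} Let $\p=\bigcup_nD_n$ with each $D_n$
linked. For each pair $(m,n)$ for which it is possible, fix incompatible
conditions $p_{m,n}\in D_m$ and $p'_{m,n}\in D_n$. Any $q\in\p$ has incompatible
extensions, say $q_0\in D_m$ and $q_1\in D_n$. Then $q_0$ is compatible with
$p_{m,n}$ and $q_1$ with $p'_{m,n}$, so $q$ does not decide whether
$p_{m,n}\in\Gamma$. Hence $\{(m,n):p_{m,n}\in\Gamma\}$ is forced to be a new
subset of $\omega\times\omega$. This proves the claim.
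\medskip

Fix $\dot r$, $x_q$, $S_q$ as above. To find a labelling we use the following
order $\LL$.
\medskip

\noindent\textbf{Conditions} are pairs $(c,w)$, where $c$ is a finite labelling
and $w\subseteq\can$ is finite.

\noindent\textbf{The order:} $(c,w)\leq(c',w')$ if $c\subseteq c'$,
$w\subseteq w'$, and no node of $\dom(c')\setminus\dom(c)$ lies on a member of
$w$.
\medskip

Finitely many conditions with the same $c$ have a common extension, obtained by
taking the union of their second coordinates. So $\LL$ is $\sigma$-centered. For
$q\in\p$, $s\in\fs$ and $m\in\omega$ put
\begin{align*}
I_q&=\{(c,w):x_q\in w\},\\
J_{q,s,m}&=\{(c,w):c(t)=s\text{ for some }t\in S_q\text{ with }\lh(t)>m\}.
\end{align*}
Clearly $I_q$ is dense. So is $J_{q,s,m}$. Indeed, given $(c,w)$, by $(*)$ at
most $|w|$ of the infinitely many nodes of $S_q$ lie on members of $w$. We may
therefore give the label $s$ to a node of $S_q\setminus\dom(c)$ which is longer
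than $m$ and lies on no member of $w$.

Take a filter $H$ meeting these at most $\kappa$ dense sets, and let $c$ be the
union of the labellings in $H$. If $(c_0,w_0)\in H\cap I_q$, then every node of
$\dom(c)$ lying on $x_q$ belongs to $\dom(c_0)$, because $H$ is directed. This
gives (a) of \ref{read}, and the sets $J_{q,s,m}$ give (b).
\end{proof}

\begin{remark}
Apart from its size, the assumptions on $\p$ were used only to obtain a new
real.
\end{remark}

\section{Other fragments of Martin's Axiom}

Erasing the labels from $\LL$ leaves the forcing notion $\qc$ of
\cite[2.11]{RoSh}. The labels can be recovered by counting nodes, so Martin's
Axiom for this one order is enough. This yields \cite[2.13 and 2.15]{RoSh}.

\begin{definition}
The conditions of $\qc$ are pairs $(a,w)$ of finite sets $a\subseteq\fs$,
$w\subseteq\can$. We let $(a,w)\leq(a',w')$ if $a\subseteq a'$,
$w\subseteq w'$, and no node of $a'\setminus a$ lies on a member of $w$.
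\end{definition}

\begin{theorem}\label{qcirc}
Under $\MA_\kappa(\qc)$, every forcing notion $\p$ of size at most $\kappa$
which adds a new real adds a Cohen real.
\end{theorem}

\begin{proof}
Fix $\dot r$, $x_q$, $S_q$ as in Section~2 and write $\fs=\{s_k:k\geq1\}$. For
$q\in\p$, $k\geq1$ and $m\in\omega$, let $J'_{q,k,m}$ consist of those $(a,w)$
such that for some $n>m$:
\begin{itemize}
\item $a\cap2^n$ has exactly $k$ elements and meets $S_q$;
\item every node of length $n$ lies on a member of $w$.
\end{itemize}
This set is dense. Given $(a,w)$, use $(*)$ to choose $t\in S_q$ lying on no
member of $w$, of a length $n>m$ so large that $a\cap2^n=\emptyset$ and level
$n$ has at least $k+|w|$ nodes. Add to $a$ the node $t$ and $k-1$ other nodes of
length $n$ lying on no member of $w$. Then add to $w$ a branch through each node
of length $n$.

Take a filter meeting all the sets $J'_{q,k,m}$ and $\{(a,w):x_q\in w\}$, and
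let $A$ be the union of its first coordinates. Label each $t\in A$ by $s_k$,
where $k=|A\cap2^{\lh(t)}|$. Clause (a) of \ref{read} holds as before. If
$(a,w)$ is in the filter and $n$ witnesses $(a,w)\in J'_{q,k,m}$, then
$A\cap2^n=a\cap2^n$ by the second requirement. This gives (b).
\end{proof}

For an unbounded real no branches have to be avoided. The next theorem is
\cite[2.6]{RoSh} without the ccc. Here $\mathbf{cov}(\mathcal M)$ is the least
number of meager sets covering $\baire$.

\begin{theorem}\label{cov}
If $|\p|<\mathbf{cov}(\mathcal M)$ and $\p$ adds an unbounded real, then $\p$
adds a Cohen real.
\end{theorem}

\begin{proof}
Let $\dot r$ name an unbounded member of $\baire$, and define
$T_q\subseteq\omega^{<\omega}$ as before. If $T_q$ were finitely branching, $q$
would force a ground model bound on $\dot r$. So there is $t_q\in T_q$ such that
$Z_q=\{k:t_q\conc\langle k\rangle\in T_q\}$ is infinite. The functions
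$e:\omega\to\fs$ which map $Z_q$ onto $\fs$ form a comeager subset of
$(\fs)^\omega$, so a single $e$ does this for all $q$.

Let $\dot z$ name $e(\dot r(0))\conc e(\dot r(1))\conc\cdots$. Given $q$ and a
dense $D\subseteq\fs$, let $\nu$ be the corresponding concatenation along $t_q$,
and choose $k\in Z_q$ with $\nu\conc e(k)\in D$. Some extension of $q$ forces
$t_q\conc\langle k\rangle\subseteq\dot r$, and hence
$\nu\conc e(k)\subseteq\dot z$.
\end{proof}

\begin{definition}
$\p$ is \emph{almost $\baire$-bounding} if, whenever $p\forces\dot f\in\baire$,
there is $g\in\baire$ with the following property: for each infinite
$X\subseteq\omega$, some extension of $p$ forces that $\dot f(k)<g(k)$ for
infinitely many $k\in X$.
\end{definition}

\begin{theorem}[{\cite[2.9]{RoSh}}]\label{almost}
If $\MA_\kappa$ holds for all ccc almost $\baire$-bounding forcing notions, then
every atomless ccc forcing notion $\p$ of size at most $\kappa$ adds a Cohen
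real.
\end{theorem}

\begin{proof}
We check the two assumptions of \ref{qcirc}.

Like $\LL$, the order $\qc$ is $\sigma$-centered. It is almost
$\baire$-bounding by the compactness argument of \cite[2.12]{RoSh}, which runs
as follows. Conditions $(a,w)$ and $(b,v)$ are compatible exactly when no node
of $b\setminus a$ lies on a member of $w$ and no node of $a\setminus b$ lies on
a member of $v$. So for fixed $a$, $j$ and $u\in\qc$, the tuples
$(y_1,\dots,y_j)$ for which $(a,\{y_1,\dots,y_j\})$ is compatible with $u$ form
an open subset of $(\can)^j$. Let $\dot f$ name a member of $\baire$. As $u$
ranges over the conditions deciding $\dot f(k)$, these open sets cover
$(\can)^j$, so finitely many of them do. Hence there is $g(k)$ such that every
$(a,w)$ with $a\subseteq2^{\leq k}$ and $|w|\leq k$ has an extension forcing
$\dot f(k)<g(k)$. Each condition obeys these bounds for all large $k$, so by
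density $g$ is as required. Thus $\MA_\kappa(\qc)$ holds.

It remains to see that $\p$ adds a new real. For countable $\p$ this follows
from \ref{new}, so let $\kappa\geq\aleph_1$. Suppose that some condition forces
that there are no new reals, and replace $\p$ by the set of its extensions. Now
every name for a real can be decided completely. So $\p$ is almost
$\baire$-bounding, and $\MA_{\aleph_1}(\p)$ holds.

We finish with the usual Souslin tree argument. Choose maximal antichains
$\A_\alpha$ for $\alpha<\omega_1$ such that each member of $\A_\alpha$ has at
least two extensions in $\A_{\alpha+1}$ and, for every $\beta<\alpha$, decides
which member of $\A_\beta$ is in $\Gamma$. At successor steps we use that $\p$
is atomless. At limit steps, the choices made by $\Gamma$ in countably many
countable antichains form a real, and so can be decided. Take a filter
containing some $a_\alpha\in\A_\alpha$ for each $\alpha$, and choose
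$b_\alpha\in\A_{\alpha+1}\setminus\{a_{\alpha+1}\}$ extending $a_\alpha$. For
$\beta<\alpha$ the condition $a_\alpha$, and so also $b_\alpha$, forces
$a_{\beta+1}\in\Gamma$. Therefore $b_\alpha$ is incompatible with $b_\beta$,
contradicting the ccc.
\end{proof}

\section{The Anti-Martin Axiom}

Van Douwen and Fleissner \cite{DF} used a weakly compact cardinal to obtain an
Anti-Martin Axiom for projective ccc forcing notions. Ros{\l}anowski and Shelah
removed the large cardinal by introducing a hierarchy of classes of ccc forcing
notions with increasing degrees of absoluteness, and iterating within the
intersection of these classes \cite[3.3--3.5]{RoSh}. We take instead any ccc
forcing notion which forces $\MA_\kappa$, and intersect it with the union of a
chain of elementary submodels. The absoluteness then follows from elementarity.
Such intersections were used in \cite[Section~1]{GKMS} to control cardinal
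characteristics, and Lemma~\ref{sub} is essentially taken from there.

\begin{definition}
$\AMA_\theta(\q)$ says that there are filters $F_i\subseteq\q$, for $i<\theta$,
such that each maximal antichain of $\q$ meets $F_i$ for all sufficiently large
$i$. A forcing notion is \emph{projective} if it is a projective preorder on a
projective set of reals.
\end{definition}

We use two textbook facts. Below, $\chi$ is a sufficiently large regular
cardinal.
\begin{itemize}
\item For every $\kappa$, some ccc forcing notion forces
$\MA_\kappa(\text{ccc})$. This is the iteration of \cite{SoTe}, run for
$2^\kappa$ steps with iterands of size at most $\kappa$. It needs no assumption
on cardinal arithmetic, since $(2^\kappa)^\kappa=2^\kappa$ and
$\operatorname{cf}(2^\kappa)>\kappa$.
\item If $\B\in N\prec\HH(\chi)$ and $G\subseteq\B$ is generic over $\V$, then
$N[G]\prec\HH(\chi)^{\V[G]}$ (see \cite[Chapter~III, \S2]{Sh:f}).
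\end{itemize}

\begin{lemma}\label{sub}
Let $\B$ be ccc and let $\B\in N\prec\HH(\chi)$, where $N$ is closed under
$\omega$-sequences. Then $\p=\B\cap N$ is a ccc complete suborder of $\B$. If
$G\subseteq\B$ is generic and $\W=\V[G\cap\p]$, then:
\begin{enumerate}
\item[(1)] $\W$ and $N[G]$ have the same reals, so projective statements with
parameters in $\W$ are absolute between $\W$ and $\V[G]$;
\item[(2)] if $\langle\dot X_i:i\in I\rangle\in\V$ is a family of $\B$-names for
sets of reals, each belonging to $N$, then
$\langle\dot X_i^G\cap\W:i\in I\rangle\in\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By elementarity, $\p$ and $\B$ agree about compatibility, so $\p$ is ccc. A
maximal antichain of $\p$ is countable, so it belongs to $N$, and by
elementarity it is maximal in $\B$.

A nice $\B$-name for a real involves countably many conditions. It therefore
belongs to $N$ exactly when it is a $\p$-name. This gives (1). If $\sigma$ is
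such a name, then $N$ contains a maximal antichain of conditions deciding
$\sigma\in\dot X_i$. This antichain is countable, hence included in $\p$. So
\[\sigma^G\in\dot X_i^G\iff
(\exists p\in G\cap\p)(p\forces_\B\sigma\in\dot X_i).\]
The set of triples $(i,p,\sigma)$ with $p\forces_\B\sigma\in\dot X_i$ belongs to
$\V$, and (2) follows.
\end{proof}

\begin{theorem}[{\cite[3.5]{RoSh}}]\label{ama}
If $\aleph_1\leq\theta=\operatorname{cf}(\theta)\leq\kappa=\kappa^\omega$, then
some ccc forcing notion forces that $\mathfrak c=\kappa$ and that
$\AMA_\theta(\q)$ holds for every projective ccc $\q$.
\end{theorem}

\begin{proof}
Let $\B$ be ccc and force $\MA_\kappa(\text{ccc})$. Choose an increasing
sequence $\langle N_i:i<\theta\rangle$ of elementary submodels of $\HH(\chi)$,
each of size $\kappa$ and closed under $\omega$-sequences, with $\B\in N_0$,
$\kappa+1\subseteq N_0$ and $N_i\in N_{i+1}$. Their union $N$ has size $\kappa$,
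and it is closed under $\omega$-sequences because
$\operatorname{cf}(\theta)>\omega$. We show that $\p=\B\cap N$ works. Since $\p$
is a complete suborder of $\B$, it suffices to check the conclusion in the
models $\W$ of \ref{sub}.

A set of reals which belongs to $N[G]$ and has size at most $\kappa$ is included
in $N[G]$. By \ref{sub} it belongs to $\W$. Since $\mathfrak c>\kappa$ in
$\V[G]$, there is such a set of size exactly $\kappa$. On the other hand, there
are at most $\kappa^\omega=\kappa$ nice $\p$-names for reals. So
$\mathfrak c=\kappa$ in $\W$.

Let $\q$ be projective and ccc in $\W$, and let $\q^*\in N[G]$ be defined by the
same formulas in $\V[G]$. By \ref{sub}(1), $\q^*$ is a forcing notion and
$\q=\q^*\cap\W$, with the same order and compatibility. Moreover $\q^*$ is ccc.
Otherwise $N[G]$ would contain an antichain of $\q^*$ of size $\aleph_1$, and by
the previous paragraph this would be an uncountable antichain of $\q$ in $\W$.

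Let $\dot\q\in N$ be a name for $\q^*$. For each $i<\theta$ there is a $\B$-name
$\dot F_i$ for a set of reals such that $\B$ forces:
\begin{quote}
if $\dot\q$ is a ccc forcing notion on a set of reals, then $\dot F_i$ is a
filter on $\dot\q$ meeting all maximal antichains of $\dot\q$ which belong to
$N_i[\Gamma]$.
\end{quote}
This is because $\B$ forces $\MA_\kappa(\text{ccc})$ and $|N_i|=\kappa$. As
$N_i\in N$, we may take $\dot F_i\in N$. Choose the sequence of these names in
$\V$, and put $F_i=\dot F_i^G\cap\W=\dot F_i^G\cap N[G]$. By elementarity each
$F_i$ is a filter on $\q$, and $\langle F_i:i<\theta\rangle\in\W$ by
\ref{sub}(2).

Let $\A\in\W$ be a maximal antichain of $\q$. It is countable, so it is coded by
a real, and its maximality is a projective statement about that real. By
\ref{sub}(1), $\A$ is maximal in $\q^*$ and belongs to $N_i[G]$ for all large
$i$. For these $i$ it meets $\dot F_i^G$, and hence it meets $F_i$.
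\end{proof}

\end{document}
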